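\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb CP_2}
\newcommand{\CPb}{\overline{\mathbb CP}_2}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\orb}{\pi_1^{orb}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title[Simplicial volume, Ricci flow, and exotic actions]{Simplicial volume, Ricci flow, and exotic group actions on 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$ acting on a closed oriented 4-manifold, we bound the volume along a $G$-invariant Ricci flow from below by the simplicial volume of branched covers of the quotient. This obstructs invariant Einstein metrics and invariant nonsingular solutions of the normalized Ricci flow on simply connected manifolds of any signature.

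If $G$ has an element of order at least 3 and $m,n$ are large, then $m\mathbb CP_2\# n\overline{\mathbb CP}_2$, as soon as it admits one effective orientation-preserving $G$-action, admits infinitely many non-free ones which are topologically equivalent, smoothly distinct, and have no invariant nonsingular solution. For $\mathbb Z_d$ with $d\geq 3$ this covers all large $m$ and $n$. For $\mathbb Z_2$ we reach the same conclusion when $m$ is large and $n\geq(2+\varepsilon)m$.
\end{abstract}
\maketitle

\section{Introduction}
This article takes up the work of C.~Sung \cite{Sung} on how the symmetry of an initial metric constrains the normalized Ricci flow
$$\frac{\partial g}{\partial t}=-2Ric_g+\frac{\bar s_g}{2}\,g$$
on a closed oriented 4-manifold, where $\bar s_g$ is the mean of the scalar curvature $s_g$. A solution on $[0,\infty)$ with uniformly bounded scalar curvature is called \emph{quasi-nonsingular} \cite{Ish}. We allow more, and call a solution on $[0,\infty)$ \emph{tame} if $s_{g(t)}\leq c(1+t)$ for some constant $c$. Einstein metrics, Ricci solitons, and nonsingular or quasi-nonsingular solutions all give tame solutions.

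Throughout, $G$ is a finite group, actions are smooth, effective and orientation-preserving, and $X_{m,n}=m\CP\# n\CPb$ carries its standard smooth structure. By an \emph{exotic family} we mean an infinite family of actions which are topologically equivalent and pairwise smoothly inequivalent. With the $G$-monopole classes of \cite{Sung0}, Sung proved the following.

\begin{thm}[\cite{Sung}]\label{old}
Let $k\geq2$, and let $H$ be a group of order $l\geq 2$ which acts freely on $S^3$. For infinitely many $a$ and all $b>\frac{4a-2}{3}$, the manifold $X_{kla+l-1,\,kl(a+b)+l-1}$ has an exotic family of non-free $\Z_k\oplus H$-actions without invariant quasi-nonsingular solutions.
\end{thm}

Free cyclic actions of this kind had been found by M.~Ishida and I.~\c{S}uvaina \cite{IS}. Both results rest on the Seiberg-Witten estimates of C.~LeBrun \cite{LB2} and on the work of Fang, Zhang, and Zhang \cite{FZZ}. To our knowledge, the published examples on $X_{m,n}$ all lie in the region $\chi<3|\tau|$, where one of $m,n$ is more than twice the other. Exotic actions alone are known more widely. There are the cyclic actions of Fintushel, Stern, and Sunukjian \cite{FSS}, and \c{S}uvaina's free actions of spherical space form groups on $X_{m,n}$ for large $m,n$ subject to congruences \cite{Suv}. D.~Baraglia \cite{Bar} gave non-free actions of prime order without invariant metrics of positive scalar curvature. For recent constructions of Einstein metrics with symmetry, see \cite{LS}.

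Our aim is to remove the restrictions of Theorem \ref{old} on the group and on the Betti numbers.

\begin{thm}\label{main}
Let $G$ be a finite group with an element of order at least $3$. There is a constant $c(G)$ with the following property. Let $m,n\geq c(G)$, and suppose that $G$ acts on $X_{m,n}$, or more generally on some closed connected oriented 4-manifold $N$ with
\begin{equation}\label{cong}
\tfrac12(\chi+\tau)(N)\equiv m+1,\qquad \tfrac12(\chi-\tau)(N)\equiv n+1 \pmod{|G|}.
\end{equation}
Then $X_{m,n}$ has an exotic family of non-free $G$-actions without invariant tame solutions, and in particular without invariant Einstein metrics. Such families occur in infinitely many topological equivalence classes.
\end{thm}

The hypothesis that $G$ acts is of course necessary. For $G=\Z_d$ it holds for all $m,n$, since $X_{m,n}$ has a circle action. For arbitrary $G$, condition (\ref{cong}) holds when $m\equiv n\equiv-1$ mod $|G|$, with $N$ the universal cover of a 4-manifold with fundamental group $G$. Note that $m=n$ is allowed. For the remaining groups we prove less.

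\begin{thm}\label{two}
Let $G=(\Z_2)^r$ with $r\geq1$, and let $\varepsilon>0$. If $m$ is sufficiently large, $n\geq(2+\varepsilon)m$, and $m\equiv n\equiv -1$ mod $2^{r-1}$, then $X_{m,n}$ has an exotic family of non-free $G$-actions without invariant tame solutions.
\end{thm}

Thus every nontrivial finite group occurs, and Theorem \ref{old} is recovered. We do not know whether Theorem \ref{main} holds for groups of exponent two, or whether the growth condition on the scalar curvature can be dropped. Our constants are not explicit.

The obstruction behind Theorem \ref{main} uses no gauge theory. Along a surface with isotropy $\Z_q$ the quotient has cone angle $2\pi/q$, so a cover branched there to order $q-1$ still has cone angle below $2\pi$. Such a cover can have large simplicial volume although the original manifold is simply connected. That different branched covers can be so unlike is familiar from the counterexamples to the generalized Smith conjecture \cite{Gif}. The use of simplicial volume against Einstein metrics is due to M.~Gromov \cite{Gro}; see also \cite{Kot,FZZ}. Section 2 proves the obstruction, and Section 3 gives a way to increase simplicial volume without increasing Betti numbers. Sections 4 and 5 build the actions, which are distinguished by Bauer-Furuta invariants. Theorem \ref{two} is proved in Section 6, by an argument closer to that of \cite{Sung}.

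\section{Ricci flow and $G$-simplicial volume}
Let $O$ be a compact connected oriented 4-orbifold with no singular points on its boundary. We write $|O|$ for the underlying space and $O^*$ for the regular part. A \emph{face} is a component of the 2-dimensional singular stratum, and its \emph{order} is the order of its cyclic local group. The group $\orb(O)$ is the quotient of $\pi_1(O^*)$ by the relations $\mu^q=1$, where $\mu$ is a meridian of a face of order $q$.

We call an epimorphism $\rho:\pi_1(O^*)\to\Gamma$ \emph{admissible} if each singular point $x$ satisfies one of the following:
\begin{itemize}
\item[(a)] $\rho$ is trivial on $\pi_1(U^*)$ for a small ball $U$ about $x$;
\item[(b)] $x$ lies on a face of order $q$ whose meridian is sent to an element of order $e<q$.
\end{itemize}

Let $O=X/G$ with $X$ closed. Let $Y\to O^*$ be the $\Gamma$-cover and $\bar Y\to|O|$ its completion to a branched cover. Then $\Gamma$ acts properly and cocompactly on $\bar Y$. Take a partition of unity on $O$ by smooth functions supported in small balls. Lift each function to one component of the preimage of its ball, divide by the order of the stabilizer of that component, and add up. This gives a compactly supported $\phi\geq0$ whose translates $\phi_\gamma$, $\gamma\in\Gamma$, sum to 1. They define an equivariant map from $\bar Y$ to the full simplex $\mathcal E$ on $\Gamma$. Let
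$$\alpha_\rho\in H_4(\mathcal E/\Gamma;\R)=H_4(\Gamma;\R)$$
be the image of the fundamental class of $|O|$. It does not depend on the equivariant map. Using Gromov's $\ell^1$-seminorm, we define the \emph{$G$-simplicial volume}
$$\|X\|_G:=\sup\{\|\alpha_\rho\| : \rho\textrm{ admissible}\}.$$
It depends only on the topological equivalence class of the action.

\begin{thm}\label{vol}
Let $g(t)$, $0\leq t<T$, be a $G$-invariant solution of $\partial_tg=-2Ric_g$ on a closed connected oriented 4-manifold $X$. Then
$$\Vol(X,g(t))\geq\frac{\pi^2}{24}\,|G|\,\|X\|_G\,t^2.$$
In particular $\|X\|_G<\infty$.
\end{thm}
\begin{proof}
We carry out Gromov's smoothing \cite{Gro} with the heat flow. The gradient bound we need is known for smooth Ricci flows \cite{Bam}, and we prove it on $Y$ by the two-point method of \cite{AC}. Fix an admissible $\rho$ and a compact time interval $[0,T']$. Lift the metrics to $Y$, let $d_t$ be the length metric on $\bar Y$, and put $\Box=\partial_t-\Delta$.

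\step{Step 1. A shortest path in $\bar Y$ between points of $Y$ stays in $Y$.}
Otherwise let $z$ be its first singular point. The tangent cone at $z$ is $\R^4/G_x$ in case (a), and the product of $\R^2$ with a cone of angle $2\pi e/q<2\pi$ in case (b). The path gives a minimizing line through the vertex. In either cone such a line lies in the singular set; in $\R^4/G_x$ its direction must be fixed by $G_x$. But a geodesic of $X$ which is tangent to the fixed set of an isometry lies in that set. So the path was singular before reaching $z$, a contradiction.

\step{Step 2. There is a smooth proper $\psi:Y\times[0,T']\to[0,\infty)$ with $\Box\psi\geq1$.}
Let $F$ be a component of the fixed set of a nontrivial element of $G$, and $r$ the $g(t)$-distance to $F$. Since $F$ is totally geodesic of codimension $\nu\geq2$, near $F$ we have $\Delta\log r=(\nu-2)r^{-2}+O(1)$ and $\partial_t\log r=O(1)$. Cut off $-\log r$ away from $F$ and sum over all $F$. The result $\psi_1$ descends to $O^*$ and tends to $+\infty$ at the singular set, and $\Box\psi_1$ is bounded below. Next let $\psi_2=\sum|\gamma|\phi_\gamma$, where $|\cdot|$ is a word length. It is proper on $\bar Y$, and $\Delta\psi_2=\sum(|\gamma|-|\gamma_0|)\Delta\phi_\gamma$ is bounded on the support of $\phi_{\gamma_0}$, uniformly in $\gamma_0$. Take $\psi=\psi_1+\psi_2+c(1+t)$ with $c$ large.

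Hence the maximum principle holds for bounded solutions of $\Box u=0$ on $Y$. Let $p_\gamma\geq0$ be the unique bounded solution with initial value $\phi_\gamma$, constructed by exhaustion. The family $p=(p_\gamma)$ is equivariant and $\sum p_\gamma=1$. By interior estimates, for $t>0$ this series converges absolutely and locally uniformly together with all its derivatives.

\step{Step 3. For $t>0$ and every unit vector $v$ of $(Y,g(t))$,}
\begin{equation}\label{grad}
\sum_\gamma|dp_\gamma(v)|\leq\frac1{\sqrt{\pi t}}.
\end{equation}
Let $u$ be a finite sum $\sum\pm p_\gamma$ over distinct $\gamma$, so that $|u|\leq1$. The function $\omega(r,t)=2\operatorname{erf}(r/(4\sqrt t))$ increases in $r$ and solves $\omega_t=4\omega_{rr}$. It tends to 2 as $t\to0$ for $r>0$, and $\omega_r(0,t)=1/\sqrt{\pi t}$. It is enough to show that for every $\epsilon>0$
$$\Phi=u(x,t)-u(y,t)-\omega(d_t(x,y),t)-\epsilon(\psi(x,t)+\psi(y,t))\leq0.$$
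If not, $\Phi$ has a positive maximum at a point with $t>0$ and $x\ne y$. Join $x$ to $y$ by a shortest unit speed geodesic $\eta$, which lies in $Y$ by Step 1, and set $J=\int_\eta Ric(\eta',\eta')$. The maximum persists when $d_t$ is replaced by the length of a variation of $\eta$. Vary $\eta$ along three orthonormal parallel normal fields, and also by extending it at both ends. Adding the four second derivative inequalities gives
$$\Delta u(x)-\Delta u(y)-\epsilon(\Delta\psi(x)+\Delta\psi(y))\leq4\omega_{rr}-\omega_rJ,$$
while the time derivative gives
$$u_t(x)-u_t(y)-\epsilon(\psi_t(x)+\psi_t(y))\geq\omega_t-\omega_rJ.$$
Together they say $\Box\psi(x)+\Box\psi(y)\leq0$, which is false.

\step{Step 4.} Let $c:\Gamma^5\to\R$ be an alternating invariant cocycle with $|c|\leq1$. The form
$$\Omega(p)=\sum c(\gamma_0,\dots,\gamma_4)\,p_{\gamma_0}\,dp_{\gamma_1}\wedge\dots\wedge dp_{\gamma_4}$$
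descends to $O^*$, and $|\Omega(p)|\leq 4!/(\pi t)^2$ by (\ref{grad}). Since $\Omega(\phi)$ is the pull-back of the Whitney form of $c$, its integral is $\langle c,\alpha_\rho\rangle$. By the cocycle identity, $\Omega((1-\theta)\phi+\theta p)$ is closed on $O^*\times[0,1]$. Integrating over $\theta$ gives $\Omega(p)-\Omega(\phi)=d\beta$ with $\beta$ bounded. The singular set has codimension at least 2, so $\int_{O^*}d\beta=0$. Therefore
$$|\langle c,\alpha_\rho\rangle|\leq\frac{24}{\pi^2t^2}\cdot\frac{\Vol(X,g(t))}{|G|}.$$
By duality \cite{Gro}, the supremum of the left side over $c$ is $\|\alpha_\rho\|$.
\end{proof}

The next lemma is a variant of \cite[Lemma 3.1]{FZZ}. We write $\mathring r$ for the trace-free Ricci tensor.

\begin{lem}\label{seq}
Suppose that a metric on a closed 4-manifold generates a tame solution, and that its unnormalized Ricci flow $g(t)$ has volume $V(t)\geq\kappa t^2$ with $\kappa>0$. Then along a sequence of times
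$$\int|\mathring r|^2d\mu\to0\qquad\textrm{and}\qquad\liminf\int s^2d\mu\geq4\kappa.$$
\end{lem}
\begin{proof}
Up to constant factors, the normalized metric is $V^{-1/2}g$ and the normalized time is $\int_0^tV^{-1/2}$. The latter is unbounded, so $g(t)$ exists for all $t$, and the normalized time is $O(\log t)$. Put $\sigma=\log t$, $h=g/t$ and $u=s_h+2$. The maximum principle gives $u\geq0$, and tameness gives $u\leq c\sigma$ for $\sigma\geq1$. We have
$$\partial_\sigma d\mu_h=-u\,d\mu_h,\qquad\partial_\sigma u=\Delta u+2|\mathring r|^2+\tfrac12u^2-u.$$
So $I=\int u\,d\mu_h$ is integrable on $[0,\infty)$, and $I'=\int(2|\mathring r|^2-\frac12u^2)d\mu_h-I$.

Suppose that $I+2\int|\mathring r|^2d\mu_h\geq\epsilon>0$ for all large $\sigma$. Then $I'\geq\epsilon-c'\sigma I$, and hence $(\sigma I)'\geq\sigma(\epsilon-c'\sigma I)$. This forces $\liminf\sigma I\geq\epsilon/c'$, contradicting integrability. Thus $I$ and $\int|\mathring r|^2d\mu_h$ tend to 0 along a common sequence. Finally $\int s_h^2\,d\mu_h\geq4\kappa-4I$, and both integrals in the statement are scale invariant.
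\end{proof}

\begin{cor}\label{obstr}
If $X$ has a $G$-invariant tame solution, then
$$2\chi(X)-3|\tau(X)|\geq\frac{|G|}{576}\|X\|_G,$$
provided that $\|X\|_G>0$.
\end{cor}
\begin{proof}
Apply Lemma \ref{seq} with the constant $\kappa$ from Theorem \ref{vol}, and pass to the limit in
\begin{equation}\label{GB}
2\chi\pm3\tau=\frac1{4\pi^2}\int_X\Big(\frac{s^2}{24}+2|W^\pm|^2-\frac{|\mathring r|^2}2\Big)d\mu.
\end{equation}
\end{proof}

\section{A rational homology cobordism with positive simplicial volume}
We use two results of Gromov, proved in detail in \cite{BB}. Simplicial volume is additive under gluing along $\pi_1$-injective boundaries with amenable fundamental groups. For a finite graph of countable groups with amenable edge groups, the inclusion of a vertex group preserves the $\ell^1$-seminorm on $H_4$.

\begin{prop}\label{block}
There are a lens space $L$ with $\pi_1(L)=\Z_5$ and a connected oriented cobordism $C$ from $L$ to $L$ such that:
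\begin{enumerate}
\item $\pi_1(C)$ is normally generated by the fundamental group of the incoming boundary, and $\chi(C)=b_2(C)=0$;
\item if $W_k$ is obtained by gluing $k$ copies of $C$ in a cycle, then $\pi_1(L)$ injects into $\pi_1(W_k)$, and $\|W_k\|\to\infty$ as $k\to\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
We start from Ivan\v si\'c's hyperbolic 4-manifold \cite{Iv}, as described in \cite{IMM,Mar}. There is a right-angled polytope $P\subset\mathbb H^4$ of finite volume and Euler characteristic $1/16$, dual to the rectified simplex. Its facets correspond to the 2-element subsets of $\Z_5$, and two facets are adjacent exactly when the subsets meet. It has five ideal vertices, and the $j$-th lies on the six facets not containing $j$. Its symmetry group $S_5$ acts at the center $o$ by the standard 4-dimensional representation.

Let $u_j,v_j$ be the reflections in the facets $\{j\pm1\}$ and $\{j\pm2\}$, and give both the color $j$. Let $\Lambda$ be the reflection group and $H$ the kernel of the coloring homomorphism $\Lambda\to(\Z_2)^5$. Then $M=\mathbb H^4/H$ is an orientable manifold with $\chi(M)=2$, tiled by copies $P_w$ of $P$ for $w\in(\Z_2)^5$.

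We claim that the five elements $x_j=u_jv_j$ generate $H$. For $i\neq j$, one of the two facets of color $j$ does not contain $i$. It is adjacent to both facets of color $i$, so its reflection commutes with $u_i$ and $v_i$. The other reflection of color $j$ differs from this one by $x_j^{\pm1}$, and both invert $x_j$. Hence $\langle x_0,\dots,x_4\rangle$ is normal in $\Lambda$ with quotient $(\Z_2)^5$, which proves the claim.

The stabilizer $(D_\infty)^3$ of the $j$-th ideal vertex involves all five colors. So a single cusp lies over that vertex, with group $\Z^3=\langle x_j,y_j,z_j\rangle$, where $y_j$ and $z_j$ are commutators of two reflections of different colors. Consider the homomorphism $\Lambda\to(D_\infty)^5$ sending $u_j,v_j$ to the generators of the $j$-th factor. It kills $y_j$ and maps $x_0,\dots,x_4$ to a basis of $\Z^5$. Therefore $y_j\in[H,H]$.

Translation by 1 in $\Z_5$ gives an isometry $\zeta$ of $P$ which fixes only $o$, and $\zeta x_j\zeta^{-1}=x_{j+1}$. It acts on $M$, permuting the cusps and the coordinates of $w$ cyclically. So it has just two fixed points, the centers of $P_0$ and $P_{(1,\dots,1)}$. They are exchanged by the deck transformation $(1,\dots,1)$, which commutes with $\zeta$ and reverses orientation.

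Truncate the cusps. To cusp 0 glue $S^1\times T$, where $T$ is the exterior of the trefoil, so that $x_0$ is the longitude, $y_0$ is the meridian and $z_0$ is the $S^1$ factor. Do the same $\zeta$-equivariantly at the other cusps. The resulting closed manifold $\hat M$ has $\chi(\hat M)=2$, and $\|\hat M\|>0$ by additivity. Remove invariant balls about the two fixed points, and let $C$ be the quotient by $\zeta$. The deck transformation above identifies its two boundary components, making it a cobordism from a lens space $L$ to itself. We take the end at $P_0$ as incoming. Clearly $\chi(C)=0$.

Now $\pi_1(C)$ is the amalgam of $H\rtimes\langle\zeta\rangle$ and $\Z\times\pi_1(T)$. Killing $\zeta$ identifies all the $x_j$, so it kills $y_0\in[H,H]$. Hence it kills $\pi_1(T)$, hence $x_0$, and hence everything. It follows that $b_1(C)=0$, $b_3(C)=1$ and $b_2(C)=0$, proving (1). Finally $W_k$ has the 5-fold cyclic cover $k\hat M\#(S^1\times S^3)$, in which $L$ lifts to $S^3$. So $\pi_1(L)$ injects and $\|W_k\|=k\|\hat M\|/5$.
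\end{proof}

\section{Surgery on the quotient orbifold}
We need the relative form of Wall's stabilization theorem \cite{Wall}. It is the case $B=BSO$ of \cite[Theorem 2]{Kre}.

\begin{lem}\label{stab}
Let $V_1,V_2$ be compact simply connected oriented smooth 4-manifolds with a given identification of their possibly disconnected boundaries. If they are non-spin and have the same $\chi$ and $\tau$, then $V_1\#r(S^2\times S^2)\cong V_2\#r(S^2\times S^2)$ rel boundary for all large $r$. Hence, without these assumptions, they become diffeomorphic rel boundary after suitable connected sums with copies of $\CP$ and $\CPb$.
\end{lem}

An \emph{orbifold over $G$} is an orbifold $O$ as in Section 2 with an epimorphism $\lambda:\orb(O)\to G$ which is injective on local groups. Thus $O=X/G$ for a connected manifold $X$. The space $|O|$ is a PL manifold away from finitely many points, whose links are spherical space forms. Removing open cones about these points gives a compact PL 4-manifold $|O|^\circ$, and we give it its unique smoothing. By uniqueness of equivariant triangulations \cite{Ill}, its diffeomorphism type is an invariant of the smooth action. Put
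$$\delta^\pm(O)=-\frac12\sum_{h\in G\setminus\{1\}}\big(\chi(X^h)\pm\operatorname{Sign}(h,X)\big).$$
Here $\operatorname{Sign}(h,X)$ is the expression of the $G$-signature theorem, which involves only rotation angles and normal Euler numbers along the fixed set $X^h$. So $\delta^\pm$ depends only on a neighborhood of the singular set, and it is additive under connected sum. For closed $X$,
\begin{equation}\label{defect}
\tfrac12(\chi\pm\tau)(X)=\delta^\pm(O)+\tfrac{|G|}2(\chi\pm\tau)(|O|).
\end{equation}

We will attach \emph{tubes}, that is, ambient 1-handles, to faces. A tube on a face of order $q$ with meridian $\mu$, guided by a loop $\gamma$, changes $\pi_1(O^*)$ by the relation $[\mu,\gamma]=1$ (see \cite{Boy}) and leaves $|O|$ unchanged. If $\lambda(\gamma)=1$, the result is again an orbifold over $G$, and $\delta^\pm$ increases by $|G|(1-1/q)$. A trivial tube is a connected sum with an unknotted torus. It does not change $\pi_1(O^*)$, and it changes $X$ by connected sum with $|G|(1-1/q)$ copies of $S^2\times S^2$; compare \cite{Bar}.

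Call an admissible $\rho:\pi_1(O^*)\to\Gamma$ \emph{independent} if the elements $\rho(\mu^q)$ normally generate $\Gamma$, where $\mu$ runs over the meridians of faces and $q$ is the order of the face. The kernel of $\pi_1(O^*)\to\orb(O)$ then maps onto $\Gamma$. Consequently every element of $\orb(O)$ is represented by a loop in $\ker\rho$.

The following proposition moves the singular set into a manifold whose gauge theory is known. Let $E(2r)$ be the simply connected elliptic surface without multiple fibers with $b_2^+=4r-1$.

\begin{prop}\label{move}
Let $O$ be an orbifold over $G$ with $\orb(O)=G$ and $|O|^\circ$ simply connected, and let $\rho:\pi_1(O^*)\to\Gamma$ be independent. Let $V$ be a compact simply connected oriented 4-manifold with $\partial V=\partial|O|^\circ$. Then for some $r$ there is an orbifold $O'$ over $G$ with $\partial O'=\partial O$ and
$$\orb(O')=G,\qquad|O'|^\circ\cong V\#E(2r)\#\CPb,$$
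such that $\delta^\pm(O')\equiv\delta^\pm(O)$ mod $4|G|$. It has an independent $\rho':\pi_1(O'^*)\to\Gamma$, and on each boundary component $\lambda',\rho'$ agree with $\lambda,\rho$ up to conjugation.
\end{prop}
\begin{proof}
Let $U\subset O$ be the union of a collar of $\partial O$ and a regular neighborhood of the 1-skeleton of the singular set. The complement $A$ of its interior is a smooth manifold, and it meets the singular set in disjoint proper discs $F_j$ of orders $q_j$. The manifold $U\cap|O|^\circ$ is a collar of $\partial|O|^\circ$ with 0- and 1-handles added. So it embeds in $V$ rel $\partial V$, and its complement $A_0$ is simply connected, as is $A$.

Put $A'=A_0\#E(2r)\#\CPb$. By Freedman's theorem \cite{Fr}, $E(2r)\#\CPb$ is homeomorphic to $X_{4r-1,20r}$. By Lemma \ref{stab}, for large $r$ the manifold $A'$ is therefore homeomorphic rel boundary to the connected sum of $A$ with a closed manifold. Collapsing that summand gives a map $f:A'\to A$ of degree one, which we take to be the identity over a collar of the boundary. Make $f$ smooth and a bundle map over tubular neighborhoods $F_j\times D^2$. Then $F_j'=f^{-1}(F_j)$ is a framed surface with the same framed boundary as $F_j$. The restriction of $f$ to the exteriors of these surfaces is a map $B'\to B$ of degree one, so it is onto on $\pi_1$ and on $H_2$.

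We may assume that each $F_j'$ is connected. Indeed, by surjectivity on $\pi_1$, two components can be joined by an arc in $B'$ whose image is homotopic rel endpoints into $F_j\times\{1\}$. After a homotopy, $f$ maps a neighborhood of this arc into $F_j\times D^2$. A further homotopy of the $D^2$ coordinate adds a tube to $F'_j$ along the arc.

Now $H_1(B)$ is the cokernel of the map $H_2(A)\to\bigoplus_j\Z$ given by intersection with the $F_j$, and likewise for $B'$. As $H_2(A')\to H_2(A)$ is onto, $H_1(B')\to H_1(B)$ is an isomorphism. By the five-term exact sequence \cite{Sta}, the kernel $K_0$ of $\pi_1(B')\to\pi_1(B)$ satisfies
\begin{equation}\label{perfect}
K_0=[\pi_1(B'),K_0].
\end{equation}

Give $F_j'$ the order $q_j$, form the orbifold $U\cup A'$, and pull back $\lambda$ and $\rho$ by $f$. The new $\rho$ is independent. The kernel $K$ of $\orb(U\cup A')\to G$ is normally generated by the image of $K_0$, by van Kampen's theorem. It has finite index, so it is finitely generated. Represent its generators by loops in $\ker\rho$, and attach a tube to every $F_j'$ along every one of these loops. Both $\lambda$ and $\rho$ descend.

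In the new orbifold group the image of $K$ is normal and commutes with a meridian of each $F_j'$. These meridians normally generate $\pi_1(B')$, because $A'$ is simply connected. So the image of $K$ commutes with that of $\pi_1(B')$. By (\ref{perfect}) the image of $K_0$ is trivial, and hence so is that of $K$. The orbifold group is now $G$.

None of these changes affects rotation angles or normal Euler numbers. Add trivial tubes until the genus of each $F_j'$ is divisible by $4|G|$. Then $\delta^\pm$ has its old value mod $4|G|$.
\end{proof}

By a \emph{plumbing} we mean a plumbing of spheres along a tree with all weights at most $-2$. With at least one of its orientations, a spherical space form bounds a negative definite plumbing, namely the minimal resolution of a quotient singularity. A lens space does so with both orientations.

\begin{lem}\label{host}
Finitely many plumbings can be embedded disjointly, with simply connected complement, in a closed simply connected symplectic 4-manifold with $b_2^+\equiv3$ mod $4$.
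\end{lem}
\begin{proof}
Plumb a new $(-2)$-sphere to each sphere. The boundary connected sum of the enlarged plumbings is Stein \cite[Chapter 11]{GS}, so it is a positive Lefschetz fibration over a disc \cite{AO}. After stabilization the fiber has connected boundary and odd genus $g\geq3$. Cap off the fiber, and complete the monodromy to the identity by right-handed Dehn twists. This embeds the plumbings in a Lefschetz fibration over $S^2$, away from a fiber.

Take the fiber sum with one or two copies of the genus $g$ fibration on $\CP\#(4g+5)\CPb$, whose fiber has simply connected complement. The result is simply connected and symplectic \cite[Chapter 10]{GS}. The second copy raises $b_2^+$ by $2g\equiv 2$ mod 4, so one of the two choices has $b_2^+\equiv 3$ mod 4. The meridians of the original spheres normally generate the fundamental group of the complement, and they bound discs in the new spheres.
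\end{proof}

\section{Construction of exotic actions}
We quote two results. The first is due to V.~Braungardt and D.~Kotschick \cite[Theorem 4]{BK}. Their manifolds are logarithmic transforms of unbounded multiplicity, which gives the last assertion; see also \cite[Section 2]{Suv}.

\begin{thm}\label{geog}
Fix $\theta\in(\frac12,1)$. For each large odd $a$ there are simply connected symplectic 4-manifolds $S_1,S_2,\dots$ with $b_2^+=a$ and $b_2^-=\lceil\theta a\rceil$ such that $S_i\#\CP\cong X_{a+1,\lceil\theta a\rceil}$. Each $S_i$ has two distinct classes with odd Seiberg-Witten invariant, and the divisibility of their difference tends to infinity with $i$.
\end{thm}

The second is the consequence of S.~Bauer's connected sum theorem \cite{Bau} drawn by Ishida and LeBrun \cite{IL1}. Recall that a closed 4-manifold with $b_2^+>1$ has only finitely many monopole classes \cite{IL2}.

\begin{thm}\label{BF}
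Let $Z_1,\dots,Z_\ell$, $2\leq\ell\leq4$, be simply connected symplectic 4-manifolds with $b_2^+\equiv3$ mod $4$. If $\ell=4$, assume $\sum b_2^+(Z_j)\equiv4$ mod $8$. Let $D$ be closed with $b_2^+(D)=0$. Then there is $d\in H^2(D;\Z)$ such that $d+\sum c_j$ is a monopole class of $Z_1\#\cdots\#Z_\ell\#D$ whenever each $c_j\in H^2(Z_j;\Z)$ has odd Seiberg-Witten invariant.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Reversing orientations if necessary, assume $n\geq m$. There are finitely many classes of $(m,n)$ mod $|G|$, so we may fix one class and one $N$ satisfying (\ref{cong}). Steps 1--4 depend only on these choices.

\step{Step 1. The initial orbifold.}
Let $q\geq3$ be the order of an element of $G$, and put
$$\Delta_1=\langle a_1,a_2\mid a_1^{q-1},a_2^{q-1},(a_1a_2)^5\rangle,\qquad\Delta_2=\langle a_3,a_4\mid a_3^{q-1},a_4^{q-1}\rangle,$$
and $\Gamma_0=\Delta_1*\Delta_2$. The element $a_1a_2$ of the triangle group $\Delta_1$ has order 5, the element $a_3a_4$ has infinite order, and $H_4(\Gamma_0;\R)=0$.

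Form the connected sum, at regular points, of the following orbifolds:
\begin{itemize}
\item $N/G$, and $L\times[0,1]$ with $L$ from Proposition \ref{block};
\item for each $h\in G\setminus\{1\}$, $4|G|$ copies of $S^4/\langle h\rangle$, where $h$ acts as a rotation about a 2-sphere;
\item if $|G|$ is odd, $|G|$ copies of $(\Sigma\times\Sigma)/\Z_p$, where $\Z_p\subset G$ has prime order.
\end{itemize}
In the last item $\Sigma$ is the compact curve $y^2=x^p-1$, and a $p$-th root of unity $\xi$ acts on the two $x$-coordinates by $(\xi,\xi^w)$. We keep two versions of the construction, one with $w=1$ and one with $w$ a quadratic non-residue.

The forms $x^{j-1}dx/y$, $1\leq j<p/2$, are a basis of $H^{1,0}(\Sigma)$. So the quotient has $b_1=0$ and $b_2^+=1+2\nu$, where $\nu$ is the number of these $j$ for which $wj$ mod $p$ exceeds $p/2$. By Gauss's lemma $(-1)^\nu$ is the Legendre symbol of $w$. By (\ref{defect}), the values of $\delta^+$ in the two versions differ by $2|G|$ mod $4|G|$.

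The connected sum is an orbifold over $G$ in the obvious way, with $\lambda$ trivial on $\pi_1(L)$. The fundamental group of its regular part is a free product. Define $\rho$ by sending the meridians of four of the singular 2-spheres of order $q$ to $a_1,\dots,a_4$, a generator $\zeta$ of $\pi_1(L)$ to $a_1a_2$, and all other factors to 1. This is admissible, and it is independent because $a_j^q=a_j$. We can therefore kill $\ker\lambda$ by surgery on finitely many loops in $\ker\rho$. The result $O$ has $\orb(O)=G$ and $\delta^\pm(O)\equiv\delta^\pm(N/G)$ mod $|G|$. Every nontrivial element of $G$ is the image of a meridian, so $|O|^\circ$ is simply connected.

\step{Step 2. The underlying manifold.}
For each oriented component of $\partial|O|^\circ$ which bounds a negative definite plumbing, choose such a plumbing. In particular we get $R_\pm$ with $\partial R_\pm=\pm L$. The remaining components, if there are any, bound plumbings after reversal of orientation. Embed those plumbings in a manifold $E$ by Lemma \ref{host}, and take the complement. Let $V$ be the connected sum of this complement and the chosen plumbings, and write $V=V'\#R_+\#R_-$.

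Apply Proposition \ref{move} to $V$, and blow up a regular point. Call the result $O'$, with its independent homomorphism $\rho'$. The universal cover $Q$ of $O'$ is a non-spin manifold whose boundary consists of $|G|$ copies of $L\sqcup-L$.

\step{Step 3. Large $G$-simplicial volume.}
Join the two boundary components of $O'$ by a chain $C^k$ of $k$ copies of $C$. Choose base paths in $O'^*$ so that $\rho'(\zeta)=a_1a_2$ at both ends. Together with a path across $C^k$ they form a loop $t$. By Proposition \ref{block}(1), $\orb(O'\cup C^k)=G*\langle t\rangle$. The same path closes up to an element of infinite order in $\pi_1(W_k)$, also denoted by $t$. Put
$$\Gamma_k=\Delta_1\underset{a_1a_2=\zeta}{*}\pi_1(W_k)\underset{t=a_3a_4}{*}\Delta_2.$$
By van Kampen's theorem, $\rho'$ and the map $C^k\to W_k$ define an admissible $\rho_k:\pi_1((O'\cup C^k)^*)\to\Gamma_k$ with $t\mapsto t$.

Replacing $O'$ by $L\times[0,1]$ turns $O'\cup C^k$ into $W_k$. So $\alpha_{\rho_k}$ differs from the image of $[W_k]$ by the class of the closed orbifold $O'\cup-(L\times[0,1])$. That class comes from $H_4(\Gamma_0;\R)=0$. Since the edge groups of $\Gamma_k$ are amenable, $\|\alpha_{\rho_k}\|=\|W_k\|$.

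By independence there is a loop $\beta$ in $O'^*$ which is trivial in $G$ and has $\rho'(\beta)=a_3a_4$. Let $O_k$ be the result of surgery on $t\beta^{-1}$. Then $\orb(O_k)=G$, and we let $X_k$ be the universal cover. The loop $t\beta^{-1}$ lies in $\ker\rho_k$, so $\rho_k$ extends over the trace of the surgery, and
\begin{equation}\label{large}
\|X_k\|_G\geq\|W_k\|\longrightarrow\infty.
\end{equation}
On the underlying manifold, attaching $C^k$ replaces $R_+\#R_-$ by the connected sum of $R_+\cup C^k\cup R_-$ and $S^1\times S^3$. The first of these is simply connected and negative definite by Proposition \ref{block}(1), and the surgery removes the second. Thus
\begin{equation}\label{under}
|O_k|^\circ\cong V'\#E(2r)\#D_k
\end{equation}
with $D_k$ closed, simply connected and negative definite.

\step{Step 4. The diffeomorphism type of $X_k$.}
We now add trivial tubes to a face of $O'$, in a number which is divisible by $4|G|$ and independent of $k$. This affects neither (\ref{large}), nor (\ref{under}), nor $\delta^\pm$ mod $4|G|$.

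Let $Q_k$ be obtained from $Q$ by attaching $|G|$ copies of $C^k$ along their incoming ends. Then $Q_1$ is simply connected and non-spin, with the same boundary, $\chi$ and $\tau$ as $Q$. By Lemma \ref{stab}, after adding enough tubes we have $Q_1\cong Q$ rel boundary. By induction, $Q_k\cong Q$ rel boundary for every $k$.

The manifold $X_k$ is obtained from $Q_k$ by identifying the boundary components in pairs and doing surgery on $|G|$ loops. Each loop crosses one of the resulting hypersurfaces once and misses the others. As $Q_k$ is simply connected, this determines the loops up to isotopy. Each has two framings, so the $X_k$ fall into at most $2^{|G|}$ diffeomorphism types, all with the same $\chi$ and $\tau$. After adding more tubes, Lemma \ref{stab} gives $m_1,n_1\geq1$ with
$$X_k\cong X_{m_1,n_1}\qquad\textrm{for all }k.$$
By (\ref{cong}) and (\ref{defect}), $a=(m-m_1)/|G|$ and $b=(n-n_1)/|G|$ are integers.

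\step{Step 5. Congruences.}
Close up $V'$ as follows. Put back the plumbings removed from $E$. To each plumbing summand with lens space boundary, glue a negative definite plumbing. If other plumbing summands remain, embed them in a manifold $E'$ by Lemma \ref{host}, and glue on the complement. The result is
$$\hat V=E\#E'\#D,\qquad b_2^+(D)=0,$$
where $E$ or $E'$ may be absent, and $D$ may have summands $S^1\times S^3$.

If $|G|$ is even, there is a face of order 2, and two trivial tubes on it lower $a$ and $b$ by 1. With at most fourteen such tubes we arrange that $a\equiv3$ mod 4 and, if $E$ and $E'$ are both present, that $b_2^+(E\#E'\#E(2r))+a\equiv4$ mod 8. Put $\epsilon=0$.

If $|G|$ is odd, every local group lies in a maximal torus of $SO(4)$. So all links are lens spaces, and $E,E'$ are absent. Then $b_2^+(|O_k|)=4r-1$, and (\ref{defect}) gives $m_1+1\equiv\delta^+$ mod $4|G|$. The values of $a$ in the two versions of Step 1 therefore differ by 2 mod 4. Choose the version with $a\equiv3$ or $a\equiv 2$ mod 4, and put $\epsilon=0$ or $\epsilon=1$ respectively.

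In all cases $a-3\epsilon\equiv3$ mod 4, and $m_1,n_1$ are bounded independently of $m$, $n$ and $k$.

\step{Step 6. The exotic families.}
For large $m$, take $S_i$ from Theorem \ref{geog} with $\theta=\frac34$ and $b_2^+=a-3\epsilon$. Since $b-a$ is bounded below, $l=b-19\epsilon-b_2^-(S_i)$ is positive for large $m$. Let
$$S_i'=S_i\#\epsilon K3\#l\CPb,$$
and let $X_k^i$ be the universal cover of $O_k\#S_i'$. It is the connected sum of $X_k$ with $|G|$ copies of $S'_i$ along a free orbit. Both $S_i$ and $K3$ dissolve after connected sum with $\CP$, so $X_k^i\cong X_{m,n}$.

These actions are non-free. For fixed $k$ they are topologically equivalent, because the $S_i'$ are homeomorphic \cite{Fr}. Extending $\rho_k$ trivially over $S_i'$ gives $\|X_k^i\|_G\geq\|W_k\|$. By Corollary \ref{obstr}, once $k$ is large there is no invariant tame solution for any $i$. The $G$-simplicial volume is a finite topological invariant, so infinitely many topological classes occur as $k$ grows.

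Finally fix $k$, and suppose that infinitely many of the actions $X_k^i$ are smoothly equivalent. Then infinitely many of the manifolds $|O_k|^\circ\#S_i'$ are orientation-preservingly diffeomorphic. Their common boundary is a finite union of spherical space forms, so its mapping class group is finite \cite{McC}. Hence infinitely many of them are diffeomorphic rel boundary. By (\ref{under}), infinitely many of the closed manifolds
$$\hat V\#E(2r)\#D_k\#S_i\#\epsilon K3\#l\CPb$$
are then diffeomorphic to one oriented manifold. By Step 5, Theorem \ref{BF} applies to each of them. So this one manifold has pairs of distinct monopole classes whose differences have unbounded divisibility, contradicting the finiteness of its set of monopole classes. Therefore a subsequence of the $X_k^i$ is an exotic family.
\end{proof}

\begin{rmk}
The obstruction used here is topological. It rules out invariant tame solutions for every smooth action which is topologically equivalent to one of ours, whatever the smooth structure of the manifold.
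\end{rmk}

\section{Groups of exponent two}
If $G$ has exponent two, an admissible homomorphism kills all meridians, and $\|X\|_G=0$ for simply connected $X$. In this case we return to Seiberg-Witten estimates, applied on the underlying manifold of the quotient.

\begin{proof}[Proof of Theorem \ref{two}]
We may assume $\varepsilon<\frac12$. Take an unlink of $r$ spheres in $S^4$, and add tubes so that the meridians commute. Give each component the order 2. The orbifold group is $G$, and the universal cover has $\tau=0$ and $\chi\equiv0$ mod $|G|$. Connected sum of a face with one of the two standard projective planes adds $|G|/2$ copies of $\CP$ or of $\CPb$ to the cover. By repeating this and using Lemma \ref{stab}, we obtain an action on $X_{m_1,n_1}$ with quotient $S^4$, such that $a=(m-m_1)/|G|$ is an odd integer and $b=(n-n_1)/|G|$ is an integer. Here $m_1,n_1\geq1$ are bounded in terms of $r$.

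Take $S_i$ from Theorem \ref{geog} with $b_2^+=a$ and $\theta=\frac12+\varepsilon$. Put $Z_i=S_i\#l\CPb$, where $l=b-b_2^-(S_i)$ is positive for large $m$. Summing copies of $Z_i$ along a free orbit gives topologically equivalent non-free actions on $X=X_{m,n}$, with quotients $Z_i$. By Theorem \ref{geog} and the blow-up formula, the $Z_i$ have infinitely many diffeomorphism types. So a subsequence is an exotic family.

Write $c=c_1^2(S_i)\geq(\frac92-\varepsilon)a$ and $f^-=\min(f,0)$. By LeBrun \cite{LB1,LB2}, every smooth metric on $Z_i$ satisfies
\begin{equation}\label{LeB}
\int(s^-)^2d\mu\geq32\pi^2c,\qquad\int\big((s-\sqrt6|W^+|)^-\big)^2d\mu\geq72\pi^2c.
\end{equation}
Indeed, he proves the bound for a conformal metric on which $\mathfrak s=s$, respectively $\mathfrak s=s-\sqrt6|W^+|$, is a negative constant. The form with negative parts then follows from $\int(6|\nabla u|^2+\mathfrak su^2)\geq-\|\mathfrak s^-\|_{2}\|u\|_{4}^2$.

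We claim that (\ref{LeB}) also holds for the quotient of an invariant metric $g$ on $X$. The fixed surfaces are disjoint and totally geodesic. So in Fermi coordinates $g$ differs from the connection metric of the normal bundle by a tensor vanishing to second order. Cutting off this tensor between the distances $\epsilon$ and $2\epsilon$ keeps the curvature bounded uniformly in $\epsilon$. For $\varrho\leq\epsilon$ the quotient metric is then
$$g_\Sigma+d\varrho^2+f(\varrho)^2\vartheta^2,\qquad f(\varrho)=\varrho/2,$$
where $g_\Sigma$ is the metric of the singular surface and $\vartheta$ is a connection form of period $2\pi$, defined up to sign.

Replace $f$ by a smooth concave function on $[\epsilon/4,\epsilon]$ which equals $\varrho-\epsilon/4$ near the left end and $\varrho/2$ near the right end. This is a smooth metric on $Z_i$. Since $\frac12\leq f'\leq1$, its curvature differs by a uniformly bounded amount from that of the product of $\R^2$ and a surface of curvature $K=-f''/f\geq0$. For that product $s=2K$ and $s-\sqrt6|W^+|=K$. So both integrands in (\ref{LeB}) are uniformly bounded on the modified region, whose volume tends to 0 with $\epsilon$. This proves the claim.

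Suppose now that $X$ has an invariant tame solution. The unnormalized flow has $s\geq-2/t$, so the first bound gives $\Vol(X,g(t))\geq8\pi^2|G|c\,t^2$, and Lemma \ref{seq} applies. Combining (\ref{GB}), the second bound, and
$$(s-\sqrt6|W^+|)^2\leq27\Big(\frac{s^2}{24}+2|W^+|^2\Big),$$
we obtain
$$4+5m-n=2\chi(X)+3\tau(X)\geq\tfrac23|G|c\geq(3-\tfrac23\varepsilon)(m-m_1).$$
For large $m$ this contradicts $n\geq(2+\varepsilon)m$.
\end{proof}

\end{document}
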